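\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb}
\usepackage{times}

\newcommand{\resp}{{\it resp.} }
\newcommand{\cf}{{\it cf.} }
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sC}{{\mathcal{C}}}
\newcommand{\coim}{\operatorname{coim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{Slope filtrations by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andr\'e proved that slope filtrations on a proto-abelian category with a rank
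function correspond bijectively to slope functions. We give a short proof,
from the axioms and in the same generality.

The step of index $\la$ is defined as the largest strict subobject which
maximizes $\deg-\la\rk$. One inequality gives its existence, its functoriality
and the uniqueness of the filtration. Neither semistable objects nor sums of
subobjects are used.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{} The Harder-Narasimhan filtration of a vector bundle on a curve
\cite{HN} is determined by the ranks and degrees of the subbundles. Andr\'e
\cite{A} found a setting for this phenomenon which also includes isocrystals,
differential modules, Galois representations and euclidean lattices: a
{\it proto-abelian category}, not necessarily additive, with a rank function.
His main theorem \cite[4.2.3]{A} states that the slope filtrations on such a
category are in bijection with the slope functions $\mu=\deg/\rk$.

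This note gives a simpler proof of that theorem ({\it theorem} \ref{main}). We
take the definitions from \cite{A}, but none of its results.

\subsection{} Each step of the filtration will be defined independently of the
others:
\begin{quote}
{\it $F^{\geq\la}N$ is the largest strict subobject of $N$ at which the
function $d_\la=\deg-\la\rk$ takes its maximum.}
\end{quote}
Suppose that all non-zero strict subobjects of $Q$ have slope $<\la$. Then
$d_\la(\Ker g)>d_\la(M)$ for every non-zero $g:M\to Q$ ({\it lemma}
\ref{key}). This inequality is applied three times. It shows that the maximum
is attained, that the filtration is functorial, and that no other slope
filtration has the same slope function.

\subsection{}\label{compare} The earlier proofs known to us mostly follow one
of two routes.

The first one builds the flag recursively from a destabilizing subobject or
quotient \cite{HN}\cite{Ru}\cite{Br}\cite{A}\cite{Po}; Li \cite{Li} and Chen
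and Jeannin \cite{CJ} have extended it to slopes which do not come from a
degree. In \cite{A}, as in Pottharst's notes \cite{Po}, one develops the
calculus of semistable objects and then carries out four inductions: for the
destabilizing subobject, for the existence of the flag, for its uniqueness, and
for its functoriality (\cite[3.3.2, 4.2.2, 4.2.3]{A},
\cite[5.7, 6.2, 6.3, 6.5]{Po}).

The second one obtains the whole flag by convexity, in the plane
\cite{Gr}\cite{Ra} or in a space of filtrations \cite{Co}. It works with real
degrees, begins by bounding them, and relies on the relations
\begin{equation}\label{par}
\begin{aligned}
\rk(X+Y)+\rk(X\cap Y)&=\rk X+\rk Y,\\
\deg(X+Y)+\deg(X\cap Y)&\geq\deg X+\deg Y.
\end{aligned}
\end{equation}
Andr\'e's axioms do not imply \eqref{par} (\cf \ref{example}), so this route
does not reach the full theorem.

The proof below dispenses with semistability and with \eqref{par}, and it
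contains a single short induction ({\it lemma} \ref{max}). The usual statements
about semistability are corollaries.

\subsection{} The formula for $F^{\geq\la}N$ is well known in special cases,
where the existence of the maximum is clear. It describes the supporting lines
of Grayson's canonical polygon \cite{Gr}. It defines the principal partition of
a submodular function on a finite set \cite{Fu}. For finite-dimensional
modules, it appears in the work of Baumann, Kamnitzer and Tingley
\cite[1.4]{BKT}. The idea of treating one $\la$ at a time, through the
vanishing of morphisms, belongs to the theory of torsion pairs, \cf
\cite{Tr}\cite{Ta}. Finally, the choice of a subobject of largest rank in lemma
\ref{max} is adapted from the constructions of the destabilizing subobject in
\cite[3.3.2]{A} and in \cite[5.7]{Po} (where it is credited to R.~Liu).

Our contribution is to observe that this choice, made for the additive function
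$d_\la$ instead of $\mu$, allows one to take the formula as a definition in
complete generality, and that the rest of the usual construction can then be
omitted.

\subsection{} Section 1 contains the one categorical lemma that we need. The
theorem is proved in sections 2 and 3. Section 4, which is not used in the
proof, recovers the classical description of the filtration.

\section{Strict subobjects in a proto-abelian category.}

\subsection{Terminology.} Let $\sC$ be an essentially small category with a
null object, in which every morphism has a kernel and a cokernel. Kernels are
called {\it strict monics} and cokernels {\it strict epis}. We denote by $S(N)$
the set of strict subobjects of $N$ (isomorphism classes of strict monics with
target $N$), ordered by inclusion.

The following facts are formal \cite[VIII.1]{ML}. A strict monic is the kernel
of its cokernel, and dually. Hence $X\mapsto N/X$ is a bijection from $S(N)$ to
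the set of strict quotients of $N$, and a morphism to $N$ factors through $X$
if and only if it vanishes in $N/X$. Every $f:M\to N$ factors as
$$M\xrightarrow{\coim f}M/\Ker f\xrightarrow{\ \bar f\ }\IM f\longrightarrow N,
\qquad\text{where }\ \IM f=\Ker(\coker f).$$

A function $d$ from isomorphism classes of objects to an abelian group is
{\it additive} if $d(N)=d(X)+d(N/X)$ whenever $X\in S(N)$.

\begin{defn}[{\cite[2.4.1]{A}}] $\sC$ is {\it proto-abelian} if the following
conditions and their duals hold:
\begin{itemize}
\item[(P1)] a morphism whose kernel is zero is monic;
\item[(P2)] strict monics are stable under push-out along strict epis.
\end{itemize}
\end{defn}

From now on, $\sC$ is proto-abelian.

\subsection{Subobjects of subobjects and of quotients.}

\begin{lemma}\label{cat}
\begin{enumerate}
\item Let $m:T\to N$ be a strict monic. Then $l:L\to T$ is a strict monic if
and only if $ml$ is. The dual statement holds for strict epis.
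\item For every $f$, the morphism $\bar f$ is both monic and epi.
\end{enumerate}
\end{lemma}

\begin{proof} (1) If $ml=\ker h$, then $l=\ker(hm)$, because $m$ is monic.
Conversely, let $l$ be a strict monic, and put $p=\coker l$, $q=\coker(ml)$. By
the universal property of cokernels, the induced square
$$\begin{CD} T@>m>>N\\ @VpVV @VVqV\\ T/L@>m'>>Q\end{CD}$$
is a push-out, so $m'$ is monic by (P2). Let $x$ be a morphism with $qx=0$.
Since $N\to N/T$ factors through $q$, we can write $x=my$. Then $m'py=0$, hence
$py=0$, and $y$ factors through $l$. Thus the monic $ml$ is the kernel of $q$.

(2) Write $f=ge$ with $e=\coim f$, and put $e'=\coim g$. By (1), $e'e$ is a
strict epi. Its kernel lies between $\Ker e$ and $\Ker f$, which are equal. So
$e$ and $e'e$ are cokernels of the same morphism, and $e'$ is invertible.
Therefore $\Ker g=0$. By (P1), $g$ is monic, hence so is $\bar f$. Dually,
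$\bar f$ is epi.
\end{proof}

For $T\in S(N)$, item (1) gives identifications of ordered sets
\begin{equation}\label{S}
\begin{aligned}
S(T)&=\{X\in S(N):\ X\subset T\},\\
S(N/T)&\cong\{X\in S(N):\ X\supset T\}.
\end{aligned}
\end{equation}
In the second one, $X$ corresponds to $\bar X=\Ker(N/T\to N/X)$. This is the
image of $X\to N/T$, since the cokernel of that morphism is $N/X$. For any
additive function $d$, we have
\begin{equation}\label{shift}
d(\bar X)=d(N/T)-d(N/X)=d(X)-d(T).
\end{equation}

\section{Slope functions and the maximum principle.}

\subsection{Slope functions.} We fix a {\it rank function} on $\sC$, that is,
an additive function $\rk$ with values in $\N$ which vanishes only at the null
object. By \eqref{S}, it is strictly increasing on each $S(N)$, so that chains
in $S(N)$ are finite. We also fix a totally ordered divisible abelian
group\footnote{The case $\La=0$ is tacitly excluded in \cite{A}: no non-zero
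object would have a filtration which is both separated and exhaustive.}
$\La\neq0$. It need not be archimedean or complete.

\begin{defn}[{\cite[3.1.1]{A}}] A {\it slope function} is a function $\mu$
from isomorphism classes of non-zero objects to $\La$ such that
\begin{itemize}
\item[(S1)] $\mu(M)\leq\mu(N)$ if some morphism $M\to N$ is both monic and epi;
\item[(S2)] the function $\deg=\mu\cdot\rk$ (with $\deg0=0$) is additive.
\end{itemize}
\end{defn}

Let $\mu$ be a slope function. For $\la\in\La$, consider the additive function
$$d_\la=\deg-\la\rk.$$
For $X\neq0$, the sign of $d_\la(X)$ is that of $\mu(X)-\la$.

Let us say that an object is {\it below $\la$} if all its non-zero strict
subobjects have slope $<\la$. By \eqref{S} and \eqref{shift}, for $T\in S(N)$,
\begin{equation}\label{below}
N/T\text{ is below }\la\iff
d_\la(X)<d_\la(T)\text{ for all }X\supsetneq T\text{ in }S(N).
\end{equation}

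\subsection{The maximum principle.}

\begin{lemma}\label{key} Let $Q$ be below $\la$. For every non-zero
$g:M\to Q$,
$$d_\la(\Ker g)>d_\la(M).$$
In particular, if $M$ maximizes $d_\la$ on some $S(N)$, then every morphism
$M\to Q$ is zero.
\end{lemma}

\begin{proof} By \ref{cat} (2) and (S1), $\mu(M/\Ker g)\leq\mu(\IM g)<\la$.
Hence $d_\la(M)-d_\la(\Ker g)=d_\la(M/\Ker g)<0$. The last assertion follows,
since $\Ker g\in S(M)\subset S(N)$.
\end{proof}

\begin{lemma}\label{max} For every $N$ and $\la$, the function $d_\la$ has a
maximum on $S(N)$.
\end{lemma}

\begin{proof} We use induction on $\rk N$. If $N$ itself is a maximizer, there
is nothing to prove. Otherwise, choose $T\in S(N)$ of largest rank such that
$d_\la(T)>d_\la(N)$. For $X\supsetneq T$ we have
$d_\la(X)\leq d_\la(N)<d_\la(T)$, so $N/T$ is below $\la$.

For any $X\in S(N)$, the kernel $X'$ of $X\to N/T$ belongs to $S(T)$, and
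$d_\la(X')\geq d_\la(X)$ by lemma \ref{key}. So the maximum of $d_\la$ on
$S(T)$, which exists since $\rk T<\rk N$, is also its maximum on $S(N)$.
\end{proof}

\section{Slope filtrations.}

\subsection{Definition.}

\begin{defn}[{\cite[4.1, 4.2.1]{A}}] A {\it slope filtration} $F$ consists of
strict subobjects $F^{\geq\la}N\in S(N)$, given for all $\la\in\La$ and all
$N$, with the following properties.
\begin{itemize}
\item[(F1)] It is decreasing and functorial: for $\nu\geq\la$, every morphism
$M\to N$ maps $F^{\geq\nu}M$ into $F^{\geq\la}N$.

\item[(F2)] It is separated, exhaustive and left continuous\footnote{We state
these three conditions in the form in which they are used in
\cite[0.2, 4.1]{A}. This form implies their expression by limits, and is
equivalent to it for $\La=\R$. For general $\La$, it includes the convention,
needed for the degree to account for all jumps, that the jumps occur at
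elements of $\La$.}: every $N$ has a flag
$0=N_0\subsetneq\dots\subsetneq N_r=N$ and {\it breaks} $\la_1>\dots>\la_r$ in
$\La$ such that
$$F^{\geq\la}N=N_i\quad\text{for}\quad\la_{i+1}<\la\leq\la_i$$
(with $\la_0=+\infty$ and $\la_{r+1}=-\infty$).

\item[(F3)] For $T=F^{\geq\la}N$, the filtrations of $T$ and $N/T$ are the
induced ones: for all $\nu$, $F^{\geq\nu}T=T\cap F^{\geq\nu}N$, and
$F^{\geq\nu}(N/T)$ is the image of $F^{\geq\nu}N$.

\item[(F4)] The average of the breaks,
$$\mu_F(N)=\frac1{\rk N}\sum_{i=1}^r\la_i\rk(N_i/N_{i-1})\qquad(N\neq0),$$
is a slope function.
\end{itemize}
\end{defn}

\subsection{The correspondence with slope functions.}

\begin{thm}[Andr\'e]\label{main} Every slope function $\mu$ on $\sC$ is of the
form $\mu_F$ for exactly one slope filtration $F$. For this filtration,
$F^{\geq\la}N$ is the largest maximizer of $d_\la$ on $S(N)$.
\end{thm}

\begin{proof} Using lemma \ref{max}, let $F^{\geq\la}N$ be a maximizer of
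$d_\la$ on $S(N)$ of largest rank. By \eqref{below}, $N/F^{\geq\la}N$ is below
$\la$.

\medskip\noindent{\it Functoriality.} Let $f:M\to N$ be a morphism, let
$\nu\geq\la$, and let $X$ be any maximizer of $d_\nu$ on $S(M)$. Since
$N/F^{\geq\la}N$ is below $\nu$, the morphism $X\to N/F^{\geq\la}N$ is zero by
lemma \ref{key}. So $f$ maps $X$ into $F^{\geq\la}N$. This proves (F1). Taking
$f=\mathrm{id}$ and $\nu=\la$, we also see that $F^{\geq\la}N$ contains every
maximizer of $d_\la$ on $S(N)$.

\medskip\noindent{\it Breaks.} By (F1), the subobjects $F^{\geq\la}N$, together
with $0$ and $N$, form a chain $0=N_0\subsetneq\dots\subsetneq N_r=N$. Put
$\la_i=\mu(N_i/N_{i-1})$, so that $d_\la(N_i)-d_\la(N_{i-1})$ has the sign of
$\la_i-\la$. Comparing the largest maximizer with its neighbours in the chain,
we get
$$F^{\geq\la}N=N_i\ \Longrightarrow\ \la_{i+1}<\la\leq\la_i.$$
For $0<i<r$, the left side holds for some $\la$, whence $\la_1>\dots>\la_r$.
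The intervals on the right are therefore disjoint, and the implication is an
equivalence. This proves (F2). Moreover
$$\sum\la_i\rk(N_i/N_{i-1})=\sum\deg(N_i/N_{i-1})=\deg N,$$
so $\mu_F=\mu$ and (F4) holds.

\medskip\noindent{\it Induced filtrations.} Let $T=F^{\geq\la}N$. For
$\nu\geq\la$, the subobject $F^{\geq\nu}N$ lies in $S(T)$, so it is the largest
maximizer of $d_\nu$ there. For $\nu\leq\la$ it contains $T$, so its image is
the largest maximizer of $d_\nu$ on $S(N/T)$, by \eqref{S} and \eqref{shift}.
In particular $F^{\geq\la}T=T$ and $F^{\geq\la}(N/T)=0$. Hence $F^{\geq\nu}T=T$
for $\nu\leq\la$ and $F^{\geq\nu}(N/T)=0$ for $\nu\geq\la$, which are the
remaining cases of (F3).

\medskip\noindent{\it Uniqueness.} Let $G$ be a slope filtration with
$\mu_G=\mu$, and put $T=F^{\geq\la}N$, $U=G^{\geq\la}N$. By (F3),
$$G^{\geq\la}(N/U)=0\qquad\text{and}\qquad G^{\geq\la}U=U.$$
By functoriality, the first equality passes to every non-zero $X\in S(N/U)$. So
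the breaks of $X$ for $G$ are $<\la$, and so is their average $\mu(X)$. Thus
$N/U$ is below $\la$, and lemma \ref{key} gives $T\subset U$. In the same way,
the second equality passes to the quotient $U/T$, whose breaks for $G$ are
therefore $\geq\la$. So $d_\la(U)-d_\la(T)=d_\la(U/T)\geq0$. As $T$ is the
largest maximizer, $U=T$.
\end{proof}

\begin{rem} The axioms of a proto-abelian category have served only to prove
lemma \ref{cat}. The theorem thus holds in every category with kernels and
cokernels which has a rank function and satisfies the conclusions of that
lemma.
\end{rem}

\section{Semistability and Newton polygons.}

\subsection{The classical description.} A non-zero object $N$ is
{\it semistable} if $\mu(M)\leq\mu(N)$ for every monic $M\to N$ with $M\neq0$.
The following corollary recovers the descriptions of the polygon, of the first
step and of the flag given in \cite[4.4.4, 3.3.2, 4.2.2]{A}.

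\begin{cor} Let $N\neq0$ have flag $(N_i)$ and breaks $\la_1>\dots>\la_r$.
\begin{enumerate}
\item For $X\in S(N)$, the point $(\rk X,\deg X)$ lies on or below the Newton
polygon of $N$, that is,
$$\deg X\leq\deg N_i+\la_i(\rk X-\rk N_i)\qquad(1\leq i\leq r).$$
\item For every monic $m:M\to N$ with $M\neq0$, we have $\mu(M)\leq\mu(N_1)$,
with equality only if $m$ factors through $N_1$. In particular, $N$ is
semistable if and only if $r=1$.
\item $(N_i)$ is the only flag on $N$ whose successive quotients are semistable
with strictly decreasing slopes.
\end{enumerate}
\end{cor}

\begin{proof} (1) says that $N_i$ maximizes $d_{\la_i}$.

(2) The maximum of $d_{\la_1}$ on $S(N)$ is $d_{\la_1}(N_1)=0$. Together with
\ref{cat} (2) and (S1), this gives $\mu(M)\leq\mu(\IM m)\leq\la_1=\mu(N_1)$. In
case of equality, $\IM m$ is a maximizer, hence lies in $N_1$. Finally,
$\mu(N)=\la_1$ if $r=1$, and $\mu(N)<\la_1$ if $r>1$.

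(3) By (F3), $N_i/N_{i-1}$ has the single break $\la_i$, so it is semistable.
Conversely, let $(N'_k)$ be a flag whose quotients $P_k=N'_k/N'_{k-1}$ are
semistable with strictly decreasing slopes $\la'_k$. Given $\la$, let $j$ be
the number of these slopes which are $\geq\la$, and put $T=F^{\geq\la}N$.

For $k>j$, $P_k$ is below $\la$, so every morphism $T\to P_k$ is zero by lemma
\ref{key}. Thus $T\subset N'_k$ implies $T\subset N'_{k-1}$. For $k\leq j$, we
have $P_k=F^{\geq\la}P_k$ by (2), so every morphism $P_k\to N/T$ is zero by the
same lemma. Thus $N'_{k-1}\subset T$ implies $N'_k\subset T$. It follows that
$T=N'_j$. As $\la$ is arbitrary, the two flags coincide.
\end{proof}

\subsection{Ranks of sums.} We end by showing that \eqref{par} is a real
restriction. The difference between the two sets of axioms was noted by Cornut
\cite{Co}: in \cite{A}, a morphism which is monic and epi need not preserve the
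rank. This does not affect lemma \ref{key}, where only the {\it sign} of
$d_\la$ is carried along such a morphism.

\begin{ex}\label{example} Let $\sC$ be the category of pairs $(V,W)$, where $V$
is a finite-dimensional vector space over a field $K$ and $W\subset V$ is a
subspace. Morphisms are the linear maps which respect the subspaces. Strict
subobjects (\resp strict quotients) are subspaces (\resp quotients) of $V$,
endowed with the trace (\resp the image) of $W$, and $\sC$ is proto-abelian.
The functions
$$\rk(V,W)=\dim V+\dim W,\qquad\deg(V,W)=\dim W$$
are additive. A morphism which is monic and epi preserves $\dim V$ and does not
decrease $\dim W$, so $\deg/\rk$ is a slope function.

Let $W,X,Y$ be three distinct lines in $K^2$. The strict subobjects $(X,0)$ and
$(Y,0)$ of $N=(K^2,W)$ have rank $1$ and zero intersection. Their sum, the
least strict subobject containing both, is $N$, which has rank $3$.
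\end{ex}

\end{document}
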